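\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
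\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fsf}{\mathsf F}
\newcommand{\Lsf}{\mathsf L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\qc}[1]{\langle #1\rangle}

\begin{document}

\title[Motives of K3 quartic pencils]{Motives and complete $L$-functions of \\ symmetric K3 quartic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Doran, Kelly, Salerno, Sperber, Voight, and Whitcher factored the incomplete $L$-series of five pencils of quartic K3 surfaces over $\Q$ into hypergeometric $L$-series. We determine the Chow motive of every smooth member of these pencils over every field. It is built from the symmetric square of an elliptic curve and an explicit Artin motive; for the Klein--Mukai pencil, the Artin motive comes from the $7$-torsion of the same curve. We deduce a factorization at all primes, and automorphy of the whole $L$-function for three of the pencils and part of a fourth. We also give equations for curves generating the N\'eron--Severi group of the Klein--Mukai pencil, the one case in which generators were not known.
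\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A formula for the number of points on a variety over almost all finite fields determines almost all Euler factors of its $L$-function. When the formula is a sum of hypergeometric terms, it also suggests how the motive should break up. One would then like to know what the pieces are, what happens at the remaining primes, and which algebraic cycles account for the pieces with finite monodromy. We answer these questions for five much-studied pencils of K3 surfaces.

\subsection{Our context}

For a permutation $\sigma$ of $\{0,1,2,3\}$, consider the quartic
\[ F=\sum_{i=0}^3 x_i^3x_{\sigma(i)}-4\psi x_0x_1x_2x_3. \]
The five cycle types give five pencils $X_{\diamond,\psi}\subset\PP^3$, and to each we attach an integer $N$:
\begin{equation}\label{table:pencils}
\begin{array}{c|ccccc}
\diamond & \Fsf_4 & \Fsf_1\Lsf_3 & \Fsf_2\Lsf_2 & \Lsf_2\Lsf_2 & \Lsf_4\\ \hline\hline
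\sigma & 1 & (1\,2\,3) & (2\,3) & (0\,1)(2\,3) & (0\,1\,2\,3)\\
N & 2&14&2&2&10
\end{array}
\end{equation}
The first is the Dwork pencil and the second is the Klein--Mukai pencil. Over a field $k$, the surface $X_{\diamond,\psi}$ is smooth exactly when $N(\psi^4-1)\neq0$ in $k$ (Lemma \ref{lem:smooth}).

Doran--Kelly--Salerno--Sperber--Voight--Whitcher \cite[Main Theorem 1.4.1]{DKSSVW} study the $L$-series of $H^2_{\mathrm{prim}}(X_{\diamond,\psi})$ for nonzero $\psi\in\Q$. They omit the primes dividing $N$ or the numerator or denominator of $\psi$ or $\psi^4-1$, and they factor what remains into hypergeometric and Dirichlet $L$-series. One factor, of degree $3$, is common to the five pencils. The others, of total degree $18$, come from the N\'eron--Severi group. These are identified with explicit Artin $L$-series for $\Fsf_4$, and the identification in the other cases is left open \cite[\S4.7]{DKSSVW}. So is the problem of finding generators of the N\'eron--Severi group for $\Fsf_1\Lsf_3$ \cite[\S1.4]{DKSSVW}.

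\subsection{Notation}\label{sec:notation}

Let $k$ be a field with absolute Galois group $G_k$, and let $\psi\in k$ satisfy $N(\psi^4-1)\ne0$. We use Chow motives over $k$ with rational coefficients, writing $\hh(X)$ for the motive of $X$ and $\LL$ for the Lefschetz motive. We identify Artin motives with representations of $G_k$ over $\Q$ with finite image.

For $a\in k^\times$, let $\qc{a}$ be the character of $k(\sqrt a)\,|\,k$, and put $\delta=\qc{\psi^4-1}$. For a separable polynomial $f$, let $[f]$ be the permutation representation on its roots. Define $[f]_0$ and, if $f(0)\neq0$, define $W(f)$ by
\[ [f]=\one\oplus[f]_0,\qquad [f(y^2)]=[f]\oplus W(f). \]
Let $C_n=[\Phi_n]$, where $\Phi_n$ is the $n$th cyclotomic polynomial, and let $C_7^+=[x^3+x^2-2x-1]$ be the permutation representation on the conjugates of $\zeta_7+\zeta_7^{-1}$. We abbreviate
\[ U=\qc{1-\psi^2}\oplus\qc{-1-\psi^2},\qquad U'=C_4\otimes\qc{2-2\psi^4}. \]

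The elliptic curve
\begin{equation}\label{eqn:E}
E=E_r\colon\ y^2=x^3+4\psi x^2+2(\psi^2+r)x,\qquad r^2=\psi^4-1,
\end{equation}
is geometrically $2$-isogenous to $E_{-r}$. As we recall in section \ref{sec:curve}, it therefore gives projective representations $\rho_\ell\colon G_k\to\PGL_2(\Q_\ell)$, and a motive $M_\psi$ over $k$ of rank $3$ with
\[ (M_\psi)_{k(r)}=\Sym^2\hh^1(E),\qquad H(M_\psi,\Q_\ell)(1)=\delta\otimes\Ad^0\rho_\ell. \]
If $7\neq0$ in $k$, then $E[7]$ gives in the same way $\bar\rho\colon G_k\to\PGL_2(\F_7)$.

Finally, let $\kappa$ be one of Klein's two $3$-dimensional irreducible representations of $\PSL_2(\F_7)$, and let $\pi$ be its induction to $\PGL_2(\F_7)$. Then $\pi$ is irreducible, independent of the choice of $\kappa$, and has rational character. It is realizable over $\Q$, because its restriction to a Borel subgroup is absolutely irreducible and realizable over $\Q$.

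\subsection{Results}

We prove the following.

\begin{mainthm}\label{mainthm}
Let $k$ be any field, and let $\psi\in k$ be such that $X_{\diamond,\psi}$ is smooth. Then there is an isomorphism of Chow motives over $k$
\[ \hh(X_{\diamond,\psi})\simeq\one\oplus\LL\oplus\LL^2\oplus M_\psi\oplus(A_{\diamond,\psi}\otimes\LL), \]
where $A=A_{\diamond,\psi}$ is the following Artin motive of rank $18$.
\begin{enumerate}
\item For $\Fsf_4$,
\[ A=U^{\oplus3}\oplus U'^{\,\oplus6}. \]
\item For $\Fsf_1\Lsf_3$,
\[ A=C_7^+\otimes\delta\otimes(\pi\circ\bar\rho). \]
\item For $\Fsf_2\Lsf_2$,
\[ A=[\Phi_8]_0^{\oplus2}\oplus U\oplus U'\oplus\bigl(C_8\otimes W(u^2-4\psi u+2\psi^2-2)\bigr). \]
\item For $\Lsf_2\Lsf_2$,
\[ A=C_4^{\oplus4}\oplus U\oplus\bigl(C_4\otimes W((u-2\psi)^4-16)\bigr). \]
\item For $\Lsf_4$,
\[ A=\one^{\oplus2}\oplus\bigl(C_5\otimes[x^5-5x+4\psi]_0\bigr). \]
\end{enumerate}
\end{mainthm}

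For $k=\Q$, the hypergeometric factors of \cite[Main Theorem 1.4.1]{DKSSVW}, with the twists given there, are the incomplete $L$-series of the following summands.
\begin{equation}\label{table:match}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{Parameters}&\text{Base field}&\text{Degree}&\text{Summand}\\ \hline\hline
\frac14,\frac12,\frac34;\ 0,0,0&\Q&3&M_\psi\\
\frac14,\frac34;\ 0,\frac12&\Q&2&U\\
\frac12;\ 0&\Q(\sqrt{-1})&2&U'\\
\frac1{14},\frac9{14},\frac{11}{14};\ 0,\frac14,\frac34&\Q(\zeta_7)&18&C_7^+\otimes\delta\otimes(\pi\circ\bar\rho)\\
\frac18,\frac58;\ 0,\frac14&\Q(\zeta_8)&8&C_8\otimes W(u^2-4\psi u+2\psi^2-2)\\
\frac18,\frac38,\frac58,\frac78;\ 0,\frac14,\frac12,\frac34&\Q(\sqrt{-1})&8&C_4\otimes W((u-2\psi)^4-16)\\
\frac15,\frac25,\frac35,\frac45;\ 0,\frac14,\frac12,\frac34&\Q(\zeta_5)&16&C_5\otimes[x^5-5x+4\psi]_0
\end{array}
\end{equation}

Our first application restores the omitted primes. Write $L(X_{\diamond,\psi},s)$ for the $L$-function of $H^2_{\mathrm{prim}}$, with an Euler factor at every prime defined by inertia invariants.

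\begin{cor}\label{cor:L}
Let $\psi\in\Q\smallsetminus\{\pm1\}$.
\begin{enumerate}
\item We have $L(X_{\diamond,\psi},s)=L(M_\psi,s)\,L(A_{\diamond,\psi},s-1)$, factor by factor at all primes. The completed $L$-function is meromorphic on $\C$ and satisfies the expected functional equation under $s\mapsto3-s$.
\item The function $L(X_{\diamond,\psi},s+1)$ is the $L$-function of an isobaric automorphic representation of $\GL_{21}$ over $\Q$ if $\diamond$ is $\Fsf_4$, $\Fsf_2\Lsf_2$, or $\Lsf_2\Lsf_2$, and also if $\diamond=\Lsf_4$ and $|\psi|>1$.
\item The exponent of the conductor at a prime $p\nmid N$ is
\[ \begin{cases}
d,&\text{if $v_p(\psi^4-1)$ is odd;}\\
2,&\text{if $v_p(\psi)<0$ and $m\mid v_p(\psi)$;}\\
2+e,&\text{if $v_p(\psi)<0$ and $m\nmid v_p(\psi)$;}\\
0,&\text{otherwise.}
\end{cases} \]
Here $(d,e,m)=(16,0,1)$, $(7,18,7)$, $(8,8,2)$, $(4,8,2)$, $(5,16,5)$, in the order of \eqref{table:pencils}.
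\end{enumerate}
\end{cor}

\begin{rmk}
We do not prove automorphy for $\Fsf_1\Lsf_3$, or for $\Lsf_4$ with $|\psi|<1$. Main Theorem \ref{mainthm} reduces these cases to the strong Artin conjecture for $\pi\circ\bar\rho$ and for quintics $x^5-5x+4\psi$ with three real roots.
\end{rmk}

We also obtain the fields of definition of the five N\'eron--Severi groups (Corollary \ref{cor:fields}). For the Klein--Mukai pencil the field is $k(r,x(E[7]))$.

Our last result exhibits the curves behind part (b) of the main theorem. For a quartic monomial $x^a=x_0^{a_0}x_1^{a_1}x_2^{a_2}x_3^{a_3}$, put
\[ w(a)=a_1+4a_2+2a_3,\qquad c_0=1+a_0,\qquad c_j=1+\tfrac17(9a_j+a_{j+1}-3a_{j+2})\quad(j=1,2,3), \]
with the indices in the last formula read cyclically in $\{1,2,3\}$. With $\eta=\psi\,\mathrm d/\mathrm d\psi$, the hypergeometric equation
\begin{equation}\label{eqn:ode}
\eta(\eta-1)(\eta-2)(\eta-3)P=\psi^4(\eta+c_0)(\eta+c_1)(\eta+c_2)(\eta+c_3)P
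\end{equation}
has exponents $0,1,2,-\frac12$ at $\psi=1$. Let $P_a$ be its unique solution equal to $(\psi-1)^{-1/2}$ times a power series in $\psi-1$ with constant term $1$.

\begin{thm}\label{thm:curves}
Let $X=X_{\Fsf_1\Lsf_3,\psi}$ be smooth over $\C$ with Picard number $19$. Continue the functions $P_a$ to $\psi$ along a common path, and let $\xi\neq\xi'$ be seventh roots of unity.
\begin{enumerate}
\item The degree of every curve on $X$ is divisible by $4$.
\item The $10\times10$ matrix
\begin{equation}\label{eqn:matrix}
\Bigl(\bigl(\xi^{w(a+a')}-\xi'^{\,w(a+a')}\bigr)P_{a+a'}(\psi)\Bigr)_{a,a'},
\end{equation}
indexed by the quadratic monomials, has rank $6$, and its entries are algebraic functions of $\psi$. Its kernel has a basis of quadrics $Q_1,\dots,Q_4$ with $F=Q_1Q_2-Q_3Q_4$.
\item As the path and $\xi,\xi'$ vary, the quartic curves $Q_1=Q_3=0$ and $Q_1=Q_4=0$ generate $\NS(X)$ over $\Z$.
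\end{enumerate}
\end{thm}

\subsection{Contribution and relation to previous work}

The decomposition of \cite{DKSSVW} has since been carried over to other families. Davis et al.\ \cite{Davis} factor the incomplete $L$-series of the five remaining Delsarte quartic pencils, and Abdelraouf \cite{Abd} gives hypergeometric point counts for a large class of toric hypersurfaces. We keep the original five pencils and strengthen the conclusion, from an identity of incomplete $L$-series over $\Q$ to an isomorphism of motives over any field in which every summand is identified.

Some of the summands were already understood. The relation of the common factor to an elliptic curve, and its modularity, are due to Elkies--Sch\"utt \cite{ES} and Naskr\k{e}cki \cite{Nas}; the curve \eqref{eqn:E} is a quadratic twist of the one in \cite{Nas}. We include a proof because we need the exact twist at the generic point. The Galois representation in (a) is known from work of Cohen and Duan: see \cite[\S4.7]{DKSSVW} and \cite{Duan}. For (c)--(e) we start from the point counts of \cite{DKSSVW}, and for (d) and (e) the evaluation we need is essentially the zero-dimensional case of a theorem of Beukers--Cohen--Mellit \cite{BCM}.

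The Klein--Mukai pencil needs a different idea. Beukers--Heckman \cite{BH} determined the relevant geometric monodromy group, whereas we need the Galois representation itself. We recover it from a congruence modulo $7$ with the common factor. Such congruences between hypergeometric motives are familiar \cite{RRV,GPRV}; what we add is that here the congruence determines the representation in characteristic zero.

Kloosterman \cite{Klo} found curves spanning the generic N\'eron--Severi group over $\Q$ for the other four pencils. The lattice underlying Theorem \ref{thm:curves} was studied by Garbagnati--Sarti \cite{GS}. The idea of recovering a complete intersection from its periods comes from Dan \cite{Dan} and Movasati--Sert\"oz \cite{MS}, and the automorphy argument for $\Lsf_4$ is that of Calegari \cite{Cal}.

\subsection{Proof strategy and plan of paper}

We work first over $\Q(\psi)$, where monodromy groups are as large as possible. In section \ref{S:common} we identify the transcendental cohomology, and in section \ref{S:alg} the Galois action on divisors. In section \ref{S:main} we lift these identifications to Chow motives, specialize to an arbitrary field, and give the applications.

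\section{The common factor}\label{S:common}

In this section, we construct $M_\psi$ and compare it with the transcendental cohomology of the five pencils.

\subsection{Setup}

Put $m_i=x_i^3x_{\sigma(i)}$, $m=x_0x_1x_2x_3$, and $u_i=m_i/m$. Then
\begin{equation}\label{eqn:partials}
m_0m_1m_2m_3=m^4,\qquad x_j\partial_jF=3m_j+m_{\sigma^{-1}(j)}-4\psi m.
\end{equation}
The determinant of the exponent matrix of the $m_i$ is a product of factors $4,8,28,80$, one for each cycle of $\sigma$ of length $1,2,3,4$. Its prime divisors are those of $N$. In particular, $x\mapsto u$ is an isogeny from the torus of $\PP^3$ to the torus $u_0u_1u_2u_3=1$. It induces a dominant rational map from $X_{\diamond,\psi}$ to the surface
\[ Y_\psi\colon\quad u_0+u_1+u_2+u_3=4\psi,\qquad u_0u_1u_2u_3=1. \]

\begin{lem}\label{lem:smooth}
The surface $X_{\diamond,\psi}$ is smooth over $k$ if and only if $N(\psi^4-1)\ne0$ in $k$.
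\end{lem}

\begin{proof}
Suppose $N(\psi^4-1)\neq0$. At a singular point, \eqref{eqn:partials} gives $m_i=\psi m$ for all $i$, hence $m=0$ and all $m_i=0$. Choose $i$ with $x_i\neq0$, and let $j=\sigma(i)$; then $x_j=0$. Some other coordinate also vanishes, since otherwise $\sigma$ would send three indices to $j$. Thus $\partial_jF=x_i^3\neq0$, a contradiction.

Conversely, in characteristic $2$ the point $(1:1:1:1)$ is singular. In other characteristics, a solution of the equations $3u_j+u_{\sigma^{-1}(j)}=4\psi$ with $\prod_j u_j=1$ gives a singular point. If $\psi^4=1$, take $u_j=\psi$. For $\Lsf_4$ in characteristic $5$, take $u_j=\psi+3^jc$ with $\psi^4-c^4=1$. For $\Fsf_1\Lsf_3$ in characteristic $7$ and $\psi\neq0$, take $u_0=\psi$ and $u_j=\psi+2^jc$ for $j\geq1$, with $\psi(\psi^3+c^3)=1$. For $\psi=0$, use the singular point of the Klein quartic in characteristic $7$.
\end{proof}

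Throughout, let
\[ B=\operatorname{Spec}\Z[\psi,1/(N(\psi^4-1))],\qquad K=\Q(\psi), \]
with $\psi$ an indeterminate. We write $X_\diamond$ for the generic member over $K$, and we fix an embedding $\overline K\subset\C$. Frobenius elements are geometric.

\subsection{The elliptic curve}\label{sec:curve}

Since $(\psi^2+r)(\psi^2-r)=1$, equation \eqref{eqn:E} defines an elliptic scheme over the \'etale double cover $B'$ of $B$ given by $r^2=\psi^4-1$. The quotient of $E_r$ by $(0,0)$ is $y^2=x^3-8\psi x^2+8(\psi^2-r)x$, which is the twist of $E_{-r}$ by $-2$. So after adjoining $\sqrt{-2}$ we have $2$-isogenies $\nu\colon E_{\pm r}\to E_{\mp r}$, canonical up to sign, with $\nu\circ\nu=\pm2$.

An element $\gamma\in G_k$ maps the Tate module of $E_r$ to that of $E_{\gamma(r)}$. If $\gamma(r)=-r$, we follow this map by $\nu$. Modulo scalars the result is a homomorphism, and this defines $\rho_\ell$ and $\bar\rho$.

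Similarly, regard $E\times_{B'}E$ as a $B$-scheme, and consider the summand $\Sym^2\hh^1(E)$ of its motive, by which we mean the complement of $\hh^2(E)$ in $\hh^1(E)\otimes\hh^1(E)$. On this summand $\frac12(\nu\times\nu)^*$ is an involution. It does not depend on the sign of $\nu$, so it is defined over $B$. Its $(+1)$-eigenspace has realization $(\Ad^0\rho_\ell)(-1)$. We define $M$ to be its $(-1)$-eigenspace, and $M_\psi$ to be the fibre of $M$ at $\psi\in B(k)$. It has the properties stated in section \ref{sec:notation}.

\begin{lem}\label{lem:image}
Over $K$, we have $\bar\rho^{-1}(\PSL_2(\F_7))=G_{K(\sqrt{-7})}$. The map $(\delta,\bar\rho)$ sends both $G_{\Qbar(\psi)}$ and $G_{K(\zeta_7)}$ onto $\{\pm1\}\times\PSL_2(\F_7)$.
\end{lem}

\begin{proof}
The first claim follows from the Weil pairing, because $\deg\nu=2$ is a square modulo $7$. The curve $E$ is a quadratic twist of $y^2=x^3+2x^2+zx$, where
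\begin{equation}\label{eqn:z}
z=\frac{\psi^2+r}{2\psi^2},\qquad 4z(1-z)=\psi^{-4},
\end{equation}
and $z$ is a coordinate on $X_0(2)$. As $\Gamma_0(2)$ surjects onto $\SL_2(\F_7)$, the projective image of $G_{\Qbar(z)}$ on the $7$-torsion is $\PSL_2(\F_7)$. This group is perfect, and $\Qbar(\psi,r)$ is cyclic over $\Qbar(z)$, so $\bar\rho(G_{\Qbar(\psi,r)})=\PSL_2(\F_7)$. Since $\delta$ is nontrivial on $G_{\Qbar(\psi)}$, the second claim follows.
\end{proof}

\subsection{Transcendental cohomology}

Let $T_\diamond\subset H^2(X_\diamond(\C),\Q)$ be the orthogonal complement of the N\'eron--Severi group. We write $H_q$ for the finite field hypergeometric sum, normalized as in \cite{BCM} and \cite[\S3.1]{DKSSVW}.

\begin{prop}\label{prop:common}
There is an isomorphism of Hodge structures $f\colon T_\diamond\to H(M_K,\Q)$ that is $G_K$-equivariant after tensoring with any $\Q_\ell$. In particular, $X_\diamond$ has geometric Picard number $19$. The trace of Frobenius on $T_\diamond\otimes\Q_\ell$ at a point $\psi\ne0$ of $B(\F_q)$, for $\ell\nmid q$, is $H_q(\frac14,\frac12,\frac34;0,0,0\,|\,\psi^{-4})$.
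\end{prop}

\begin{proof}
Let $G$ be the group of diagonal matrices of determinant $1$ with entries in $\mu_4$, modulo scalars. It acts symplectically on the Dwork pencil, with quotient
\[ X_{\Fsf_4}/G\colon\quad m_0+m_1+m_2+m_3=4\psi m,\qquad m_0m_1m_2m_3=m^4 \]
in $\PP^4$. Thus $Y_\psi$ is birational to a K3 surface. A dominant rational map of K3 surfaces induces an isomorphism on rational transcendental cohomology, so it suffices to treat $\Fsf_4$. Let $T=H^2_{\mathrm{prim}}(X_{\Fsf_4})^G$. This local system has rank $3$: at $\psi=0$ it is the sum of the eigenlines of $\mu_4^4$ with characters $(j,j,j,j)$, for $j=1,2,3$.

We first find $f$. By \cite[Lemma 2.5.3]{DKSSVW}, the periods of the holomorphic form are $\psi^{-1}$ times solutions of the equation of ${}_3F_2(\frac14,\frac12,\frac34;1,1;\psi^{-4})$. The periods of $\mathrm dx/y$ on $E$ are $\psi^{-1/2}$ times solutions of the equation of ${}_2F_1(\frac14,\frac34;1;z)$. By \eqref{eqn:z} and Clausen's identity
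\[ {}_3F_2\bigl(\tfrac14,\tfrac12,\tfrac34;1,1;4z(1-z)\bigr)={}_2F_1\bigl(\tfrac14,\tfrac34;1;z\bigr)^2, \]
the first equation is the symmetric square of the second. Now $\Sym^2H^1(E)$ is absolutely irreducible on $B'(\C)$, since $j(E)$ is nonconstant. It follows that $T\simeq\Sym^2H^1(E)$ as complex local systems on $B'(\C)$. The maps between the two rational local systems therefore form a line, spanned by an isomorphism $f$. By the theorem of the fixed part this line is a Hodge structure of weight $0$, so $f$ preserves Hodge structures. Moreover $T_{\Fsf_4}\subseteq T$ is nonzero and monodromy-stable, so $T_{\Fsf_4}=T$.

Next, $G_K$ acts on the line $\Q_\ell f$ in $\operatorname{Hom}(T\otimes\Q_\ell,H(M_K,\Q_\ell))$ by a character $\epsilon$ that is trivial on $G_{\Qbar(\psi,r)}$. Both representations are self-dual after a Tate twist, so $\epsilon^2=1$. Taking determinants gives $\epsilon=\delta\cdot\det T(1)$. The local monodromy at $\psi=1$ has exponents $0,1,\frac12$, so both $\delta$ and $\det T(1)$ take the value $-1$ on it. Hence $\epsilon$ factors through $G_\Q$, and we may compute it at $\psi=0$.

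There, the eigenline with $j=2$ is pulled back from the primitive cohomology of the quadric $\sum y_i^2=0$ by $y_i=x_i^2$. The discriminant of this quadric is a square, so this line contributes trivially to $\det T(1)$. The eigenlines with $j=1,3$ are the two isotropic lines of the complementary plane, and $\gamma\in G_\Q$ exchanges them exactly when it moves $\sqrt{-1}$. Thus $\det T(1)=\qc{-1}=\delta$ at $\psi=0$, and $\epsilon=1$.

Finally, by \cite[Theorem 1.5]{BCM} or \cite[Lemma 3.4.4]{DKSSVW},
\[ \#Y_\psi(\F_q)=q^2-3q+3+H_q(\tfrac14,\tfrac12,\tfrac34;0,0,0\,|\,\psi^{-4}). \]
The complement of $Y_\psi$ in $X_{\Fsf_4,\psi}/G$ consists of four lines in general position in a plane, and has $4q-2$ points. Since the trace on $T$ is $\#(X_{\Fsf_4,\psi}/G)(\F_q)-q^2-q-1$, we are done.
\end{proof}

\section{Explicit formulas for the algebraic factors}\label{S:alg}

Let $\Lambda_\diamond$ be the orthogonal complement of the hyperplane class $H$ in $\NS((X_\diamond)_{\overline K})$. It has rank $18$, and $G_K$ acts on it through a finite quotient of $\pi_1(B)$. In this section, we prove the following.

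\begin{prop}\label{prop:alg}
For each pencil, $\Lambda_\diamond\otimes\Q\simeq A_{\diamond,\psi}$ as representations of $G_K$.
\end{prop}

We will use the Chebotarev density theorem for normal integral schemes of finite type over $\Z$ \cite[Chapter 9]{Serre}: every conjugacy class in a finite quotient of the fundamental group contains a Frobenius element at a closed point of any given dense open subset.

\subsection{Hypergeometric functions over finite fields}

Let $q$ be odd, let $\omega$ generate the character group of $\F_q^\times$, let $\phi$ be the quadratic character, and let $g(m)$ be the Gauss sum of $\omega^m$, so $g(0)=-1$. (In this subsection, $m$ is an integer modulo $q-1$.) Unless $m\equiv m'\equiv0$, we have the Jacobi sum identity
\begin{equation}\label{eqn:jacobi}
\sum_{v\ne0,1}\omega(v)^m\omega(1-v)^{m'}=q^{-1}\omega(-1)^{m+m'}g(m)g(m')g(-m-m').
\end{equation}

Let $a,b\geq1$ be coprime, let $c=a+b$ and $\mu=c^c/(a^ab^b)$, and let $n\geq1$, with $q$ coprime to $abcn$. Put $J(0)=-1$ and $J(m)=q^{-1}g(cm)g(-am)g(-bm)\,\omega((-1)^c/\mu)^m$ for $m\not\equiv0$. For $t\in\F_q^\times$, put
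\[ h_{a,b,n}(t)=\frac1{q-1}\sum_{m}J(nm)\,\omega(t)^m. \]
By definition, $h_{1,1,1}$, $h_{1,1,2}$, $h_{1,1,4}$, and $h_{1,4,1}$ are the sums $H_q$ with parameters
\[ (\tfrac12;0),\quad(\tfrac14,\tfrac34;0,\tfrac12),\quad(\tfrac18,\tfrac38,\tfrac58,\tfrac78;0,\tfrac14,\tfrac12,\tfrac34),\quad(\tfrac15,\tfrac25,\tfrac35,\tfrac45;0,\tfrac14,\tfrac12,\tfrac34). \]

\begin{lem}\label{lem:trinomial}
For $t,\psi\in\F_q^\times$, we have
\[ h_{1,1,n}(t)=\sum_{s\in\F_q,\ s^n=t}\phi(1-s),\qquad h_{1,4,1}(\psi^4)=\#\{x\in\F_q:x^5-5x+4\psi=0\}-1. \]
\end{lem}

\begin{proof}
Let $R(s)=\#\{v\in\F_q:\mu v^a(1-v)^b=s\}-1$. Then $\sum_{s\neq0}R(s)\omega(s)^{-m}=J(m)$, by \eqref{eqn:jacobi} if $m\not\equiv0$ and directly if $m\equiv0$. Fourier inversion gives $h_{a,b,n}(t)=\sum_{s^n=t}R(s)$. For $a=b=1$ we have $R(s)=\phi(1-s)$. For $(a,b)=(1,4)$, the maps $v=x^4/5$ and $x=4\psi/(5(1-v))$ are inverse bijections between the roots of the quintic and the solutions of $\mu v(1-v)^4=\psi^4$.
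\end{proof}

For $q\equiv1\pmod8$, we also need the sum
\[ h'(\psi)=\omega(2)^{(q-1)/4}\Bigl(H_q(\tfrac18,\tfrac58;0,\tfrac14\,|\,\psi^4)+H_q(\tfrac38,\tfrac78;0,\tfrac34\,|\,\psi^4)\Bigr). \]

\begin{lem}\label{lem:dihedral}
If $\psi^4\neq0,1$, then $h'(\psi)$ is twice the trace of Frobenius on $W(u^2-4\psi u+2\psi^2-2)$.
\end{lem}

\begin{proof}
For $e=(q-1)/4$ and $e=3(q-1)/4$ respectively, the two sums $H_q$ are by definition
\[ \frac1{1-q}\sum_m\frac{g(m+\frac e2)\,g(m+\frac e2+\frac{q-1}2)\,g(-m)\,g(-m-e)}{g(\frac e2)\,g(\frac e2+\frac{q-1}2)\,g(0)\,g(-e)}\,\omega(\psi^4)^m. \]
Since $e$ is even, $g(e)g(-e)=q$. The Hasse--Davenport duplication formula and \eqref{eqn:jacobi} turn the sum into
\[ \frac1{q(q-1)}\sum_mg(2m+e)g(-m)g(-m-e)\,\omega(\psi^4/4)^m=\sum_{4v(1-v)=\psi^4}\omega(v)^{-e}. \]
Let $\chi=\omega^{(q-1)/4}$, so $\chi(2)=\pm1$. Put $w=2v$, so that $w+\psi^4/w=2$. The two solutions $w$ are distinct and have product $\psi^4$. Hence $\frac12h'(\psi)$ equals $\chi(w)+\chi(w)^{-1}$ if $w\in\F_q$, and $0$ otherwise.

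Choose $\theta$ with $\theta^4=w$ and $i\in\F_q$ with $i^2=-1$. The roots of $y^4-4\psi y^2+2\psi^2-2$ are $y_j=i^j\theta+i^{-j}\psi/\theta$ for $j\in\Z/4\Z$, and $W$ is the plane representation of the symmetries of the square $y_0,y_1,y_2,y_3$. If $w\in\F_q$, then $\theta^q=i^a\theta$ with $i^a=w^{(q-1)/4}$. Then $y_j^q=y_{j+a}$ is a rotation, with trace $\chi(w)+\chi(w)^{-1}$. If $w\notin\F_q$, then $\theta^q=i^a\psi/\theta$ for some $a$. Then $y_j^q=y_{-j-a}$ is a reflection, with trace $0$.
\end{proof}

\subsection{The pencils \texorpdfstring{$\Fsf_4$, $\Fsf_2\Lsf_2$, $\Lsf_2\Lsf_2$, and $\Lsf_4$}{F4, F2L2, L2L2, and L4}}

Let $\psi\in B(\F_q)$ be nonzero and let $t=\psi^{-4}$. Define $n_q(\diamond)$ by
\[ \#X_{\diamond,\psi}(\F_q)=q^2+q+1+H_q(\tfrac14,\tfrac12,\tfrac34;0,0,0\,|\,t)+q\,n_q(\diamond). \]
Let $\epsilon_n$ be the trace of Frobenius on $C_n$: it is $\deg\Phi_n$ if $q\equiv1\pmod n$, and $0$ otherwise. Using $(-1)^{(q-1)/4}=\phi(2)$ for $q\equiv1\pmod4$, the point counts of \cite[Propositions 3.4.1 and 3.6.1--3.6.3]{DKSSVW} read
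\begin{equation}\label{eqn:counts}
\begin{aligned}
n_q(\Fsf_4)&=3\phi(-1)h_{1,1,2}(t)+6\epsilon_4\phi(2)h_{1,1,1}(t),\\
n_q(\Fsf_2\Lsf_2)&=2(\epsilon_8-1)+\phi(-1)h_{1,1,2}(t)+\epsilon_4\phi(2)h_{1,1,1}(t)+\tfrac12\epsilon_8h'(\psi),\\
n_q(\Lsf_2\Lsf_2)&=4\epsilon_4+\phi(-1)h_{1,1,2}(t)+\epsilon_4\phi(2\psi)h_{1,1,4}(t),\\
n_q(\Lsf_4)&=2+\epsilon_5h_{1,4,1}(\psi^4),
\end{aligned}
\end{equation}
where the term with $h'$ is omitted if $\epsilon_8=0$.

\begin{proof}[Proof of Proposition \textup{\ref{prop:alg}} for these pencils]
By Proposition \ref{prop:common}, $n_q(\diamond)$ is the trace of Frobenius on $\Lambda_\diamond$. By Lemma \ref{lem:trinomial},
\[ \phi(-1)h_{1,1,2}(t)=\phi(1-\psi^2)+\phi(-1-\psi^2),\qquad \epsilon_4\phi(2)h_{1,1,1}(t)=\epsilon_4\phi(2-2\psi^4), \]
and these are the traces on $U$ and $U'$. The trace on $W(f)$ is the sum of $\phi(u)$ over the roots $u\in\F_q$ of $f$. So for $q\equiv1\pmod4$,
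\[ \phi(2\psi)h_{1,1,4}(t)=\sum_{\zeta^4=1}\phi(2\psi-2\zeta) \]
is the trace on $W((u-2\psi)^4-16)$. The remaining terms of \eqref{eqn:counts} are given directly by Lemmas \ref{lem:trinomial} and \ref{lem:dihedral}. Thus $n_q(\diamond)$ is the trace on $A_{\diamond,\psi}$, and we conclude by Chebotarev.
\end{proof}

\subsection{The Klein--Mukai pencil \texorpdfstring{$\Fsf_1\Lsf_3$}{F1L3}}\label{sec:KM}

Write $X=X_{\Fsf_1\Lsf_3}$, $\Lambda=\Lambda_{\Fsf_1\Lsf_3}$, and $\zeta=\zeta_7$. We prove Proposition \ref{prop:alg} for this pencil in four steps.

\subsubsection*{Step 1: The action of the symmetry group}
Let
\[ \tau(x_0:x_1:x_2:x_3)=(x_0:\zeta x_1:\zeta^4x_2:\zeta^2x_3). \]
This automorphism fixes the $u_i$, so it acts trivially on $T_{\Fsf_1\Lsf_3}$. Each nontrivial power of $\tau$ has exactly three fixed points on a smooth member of the pencil, namely the coordinate points other than $(1:0:0:0)$. By the Lefschetz formula its trace on $H^2$ is $1$, so its trace on $\Lambda$ is $1-4=-3$. Hence $\Lambda$ has no nonzero invariants, and it is a free module of rank $3$ over the principal ideal domain $\OO=\Z[\tau]/(\Phi_7(\tau))$. The group $G_{K(\zeta)}$ commutes with $\tau$, so we obtain a representation
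\[ V\colon G_{K(\zeta)}\to\GL_3(\OO) \]
with finite image $\Gamma$. Let $\overline V$ be its reduction modulo $\mathfrak l=(1-\tau)$, a representation over $\F_7$.

\subsubsection*{Step 2: Counting points modulo $7$}

\begin{lem}\label{lem:cong}
We have $\overline V\simeq\delta\otimes\Ad^0\bar\rho$ on $G_{K(\zeta)}$, and this representation is absolutely irreducible.
\end{lem}

\begin{proof}
Take a closed point of $B\otimes\Z[\zeta]$, with residue field $\F_q$; then $q\equiv1\pmod7$. The automorphism $\tau$ permutes the $\F_q$-points of the fibre $X_\psi$ and fixes three of them, so $\#X_\psi(\F_q)\equiv3\pmod7$. On the other hand, Proposition \ref{prop:common} with $\ell=7$ gives
\[ \#X_\psi(\F_q)=q^2+q+1+q\tr(\delta\otimes\Ad^0\rho_7)(\Frob)+q\operatorname{Tr}_{\OO|\Z}\tr V(\Frob). \]
For $x\in\OO$ we have $\operatorname{Tr}_{\OO|\Z}x\equiv6x\equiv-x\pmod{\mathfrak l}$. So $\overline V$ and $\delta\otimes\Ad^0\bar\rho$ have the same trace at $\Frob$, and by Chebotarev at every element. Since $3<7$, they have the same characteristic polynomials. The second representation is absolutely irreducible by Lemma \ref{lem:image}, so the Brauer--Nesbitt theorem gives the isomorphism.
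\end{proof}

By Lemma \ref{lem:image}, reduction modulo $\mathfrak l$ is therefore a surjection $\Gamma\to\{\pm1\}\times\PSL_2(\F_7)$, whose composite with $V$ is $(\delta,\bar\rho)$.

\subsubsection*{Step 3: Reduction loses no information}

\begin{lem}\label{lem:inj}
The map $\Gamma\to\{\pm1\}\times\PSL_2(\F_7)$ is an isomorphism.
\end{lem}

\begin{proof}
The kernel $\Gamma_1$ is a normal $7$-subgroup. Its complex irreducible representations have degree a power of $7$, so the restriction of $V\otimes_\OO\C$ to $\Gamma_1$ is a sum of three characters. By Lemma \ref{lem:cong}, $V$ is absolutely irreducible, so by Clifford's theorem these characters are all equal or all distinct. If they were distinct, $\Gamma$ would permute three independent lines and would be solvable, which it is not. So $\Gamma_1$ consists of scalars in $\OO$, that is, of powers of $\tau$.

The cyclic permutation of $x_1,x_2,x_3$ is an automorphism of $X$ defined over $K$, so it commutes with $\Gamma$. But it conjugates $\tau$ to $\tau^2$ or $\tau^4$. Hence no nontrivial power of $\tau$ lies in $\Gamma$.
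\end{proof}

\subsubsection*{Step 4: Conclude}

\begin{proof}[Proof of Proposition \textup{\ref{prop:alg}} for $\Fsf_1\Lsf_3$]
By Lemma \ref{lem:inj}, $V\otimes_\OO\C$ comes from a faithful irreducible representation of $\{\pm1\}\times\PSL_2(\F_7)$ of dimension $3$. It is therefore $\delta\otimes(\kappa\circ\bar\rho)$ for one of the two choices of $\kappa$. The six eigenspaces of $\tau$ on $\Lambda\otimes_\Z\C$ are permuted simply transitively by the Galois group of $K(\zeta)\,|\,K$. Inducing in stages and using Lemma \ref{lem:image}, we get
\[ \Lambda\otimes\C\simeq\Ind_{K(\zeta)}^K\bigl(\delta\otimes(\kappa\circ\bar\rho)\bigr)
\simeq C_7^+\otimes\delta\otimes\Ind_{K(\sqrt{-7})}^K(\kappa\circ\bar\rho)
\simeq C_7^+\otimes\delta\otimes(\pi\circ\bar\rho). \]
Rational representations with the same character are isomorphic, and the result follows.
\end{proof}

We have now matched each term of \eqref{eqn:counts} with a summand of $A_{\diamond,\psi}$. For $\Fsf_1\Lsf_3$ there is only one factor besides the common one, so this also verifies \eqref{table:match}.

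\section{Proof of the main theorem and applications}\label{S:main}

\subsection{From Galois representations to motives}

\begin{proof}[Proof of Main Theorem \textup{\ref{mainthm}}]
We begin with the generic member $X=X_\diamond$ over $K$. The refined Chow--K\"unneth decomposition of Kahn--Murre--Pedrini \cite{KMP} is
\[ \hh(X)\simeq\one\oplus\bigl(\NS(X_{\overline K})_\Q\otimes\LL\bigr)\oplus t_2(X)\oplus\LL^2, \]
where $t_2(X)$ has realization $T_\diamond$. By Proposition \ref{prop:alg}, it remains to show that $t_2(X)\simeq M_K$.

Since $X_\C$ has Picard number $19$, it has a Shioda--Inose structure \cite[Corollary 6.4]{Mor}. So there is a complex abelian surface $S$ whose transcendental cohomology is identified with $T_\diamond$ by algebraic correspondences in both directions. The Hodge classes on a product of two abelian surfaces, such as $S\times E^2$, are generated by divisors \cite[Theorem 0.1]{MZ}. Hence the map $f$ of Proposition \ref{prop:common} and its inverse are induced by algebraic cycles over $\C$, and so by cycles over $\overline K$. Their classes are $G_K$-invariant. Averaging over Galois conjugates and composing with the projectors, we obtain morphisms
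\[ \alpha\colon t_2(X)\to M_K,\qquad\beta\colon M_K\to t_2(X) \]
over $K$ such that $1-\alpha\beta$ and $1-\beta\alpha$ are homologically trivial.

Over $\C$, both motives are finite-dimensional in the sense of Kimura: this holds for products of curves \cite{Kim} and for K3 surfaces of Picard number at least $19$ \cite{Ped}. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent \cite[Proposition 7.5]{Kim}. Rational Chow groups inject under field extension, so $1-\alpha\beta$ and $1-\beta\alpha$ are nilpotent over $K$. Thus $\alpha$ is an isomorphism.

Now let $k$ be any field. By Lemma \ref{lem:smooth}, $\psi$ is a point of $B(k)$; let $b\in B$ be its image. The polynomials defining $A_{\diamond,\psi}$ have unit discriminant on $B$, and for $\Fsf_1\Lsf_3$ the map $\bar\rho$ factors through $\pi_1(B)$. So the two sides of the theorem are fibres of motives cut out of smooth projective $B$-schemes by projectors defined over $B$, and we have shown that the generic fibres are isomorphic.

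A regular system of parameters at $b$ joins the generic point to $b$ through a chain of at most two discrete valuation rings. Over a discrete valuation ring, specialization of cycles on smooth projective schemes commutes with pullback, pushforward, and intersection \cite[\S20.3]{Ful}. It therefore takes mutually inverse correspondences to mutually inverse correspondences. This gives the isomorphism over the residue field of $b$, and we extend scalars to $k$.
\end{proof}

\subsection{Complete \texorpdfstring{$L$}{L}-functions}

\begin{proof}[Proof of Corollary \textup{\ref{cor:L}}]
The factorization in (a) follows from Main Theorem \ref{mainthm} by taking realizations. We recall why $M_\psi$ is automorphic (compare \cite{ES}). Suppose $E$ has no complex multiplication. It is a $\Q$-curve, so by Ribet \cite{Rib} and Khare--Wintenberger \cite{KW}, some power of $E$ is geometrically isogenous to the abelian variety of a newform of weight $2$. The projective representation of this newform agrees with $\rho_\ell$ on an open normal subgroup whose image has trivial centralizer, so it agrees with $\rho_\ell$ everywhere. By Gelbart--Jacquet \cite{GJ} and Carayol \cite{Car}, $\delta\otimes\Ad^0\rho_\ell$ is automorphic, compatibly at all places. If $E$ has complex multiplication, then $X_{\diamond,\psi}$ has Picard number $20$. The realization of $M_\psi$ is then the sum of a Tate twist of a quadratic or trivial character and the transcendental part, which is modular by Livn\'e \cite{Liv}. In both cases, Brauer's theorem for $L(A_{\diamond,\psi},s)$ completes the proof of (a).

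We turn to (b). For $\Fsf_4$, $\Fsf_2\Lsf_2$, and $\Lsf_2\Lsf_2$, the representation $A_{\diamond,\psi}$ is a sum of characters and of representations induced from characters of quadratic fields. Indeed, $C_8$ is a sum of characters, $W(f)$ is induced from $\Q[u]/(f)$, and $(u-2\psi)^4-16$ splits over $\Q(\sqrt{-1})$. All of these representations are automorphic.

For $\Lsf_4$ it suffices to treat $R=[x^5-5x+4\psi]_0$, since $C_5\otimes\C$ is a sum of Dirichlet characters. If $|\psi|>1$, the critical values $4\psi\pm4$ have the same sign. So the quintic has one real root, and complex conjugation is a double transposition. If the Galois group is solvable or $A_5$, automorphy is then known: see \cite[\S1]{Cal}.

If the group is $S_5$, we follow \cite[\S3]{Cal}. The quadratic resolvent $k_2$ is real. By Tate's theorem, $G_{k_2}\to A_5\subset\PGL_2(\C)$ lifts to an Artin representation $\varrho$, which is totally odd. Pilloni--Stroh \cite{PS} proved that every totally odd irreducible two-dimensional Artin representation of a totally real field is automorphic; this removes the condition at $5$ in \cite{Cal}. The Asai representation $\operatorname{As}(\varrho)$ of $G_\Q$ is then automorphic by \cite[Theorem D]{Ram}. On $G_{k_2}$ it is isomorphic to $R\otimes\chi$ for a character $\chi$, which is unique because $A_5$ is perfect. So $\chi$ is invariant under conjugation and extends to $G_\Q$, and hence $R$ is a twist of $\operatorname{As}(\varrho)$. Finally, for an Artin representation, agreement with a cuspidal representation at almost all primes implies agreement of all Euler factors \cite[Appendix A]{Mar}.

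For (c), let $p\nmid N$. If $\psi$ is $p$-integral and $\psi^4-1$ is a unit, the reduction is good. In the other two cases inertia acts tamely, as we will see, so we compute the codimension of its invariants.

Suppose $n=v_p(\psi^4-1)>0$. Then $E$ has good reduction over $\Q_p(r)$. Modulo $p$, the quintic has exactly one double root, and each of the two polynomials $f(u)$ has either one simple root at $0$ or one nonzero double root. So inertia acts on all summands through $\delta$, and trivially if $n$ is even. Let $n$ be odd. Then the generator acts as a reflection on $U$, on each $W(f)$, and on $R$, and it acts as $-1$ on $U'$. Its images under $\rho_\ell$ and $\bar\rho$ are given by the reduction of $\nu$, which is an endomorphism of trace $0$. So it is a reflection on $M_\psi$. As $\pi$ has trace $-2$ on the involutions of $\PSL_2(\F_7)$, its $(-1)$-eigenspace on $\delta\otimes(\pi\circ\bar\rho)$ has dimension $2$. Adding up gives $d$.

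Suppose $n=-v_p(\psi)>0$. Then $r\in\Q_p$, and $E$ is a quadratic twist of a Tate curve with $v_p(j)\in\{-4n,-8n\}$. So $M_\psi$ contributes $2$, and the image of inertia under $\bar\rho$ has order $7/\gcd(7,n)$. Inertia acts trivially on $U$ and $U'$. The roots of each $f$ are unramified of valuation $-n$, so a tame generator acts on $W(f)$ by $(-1)^n$. By the Newton polygon, inertia acts on the roots of the quintic through a group of order $5/\gcd(5,n)$. Elements of order $7$ have no invariants in $\pi$, and $5$-cycles have none in $R$. This gives $e$ and $m$.
\end{proof}

\subsection{Fields of definition and zeta functions}

\begin{cor}\label{cor:fields}
Suppose that $k$ has characteristic $0$ and that $E$ has no complex multiplication. Then $X_{\diamond,\psi}$ has geometric Picard number $19$, and the field cut out by the action of $G_k$ on its geometric N\'eron--Severi group is as follows.
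\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\Fsf_4&k(\zeta_8,\sqrt{1-\psi^2},\sqrt{1+\psi^2})\\
\Fsf_1\Lsf_3&k(r,x(E[7]))\\
\Fsf_2\Lsf_2&\text{the splitting field of $y^4-4\psi y^2+2\psi^2-2$ over $k(\zeta_8)$}\\
\Lsf_2\Lsf_2&\text{the splitting field of $(y^2-2\psi)^4-16$ over $k$}\\
\Lsf_4&\text{the splitting field of $x^5-5x+4\psi$ over $k(\zeta_5)$}
\end{array} \]
\end{cor}

\begin{proof}
The motive $M_\psi$ carries no divisor classes, so we need the kernel of $A_{\diamond,\psi}$. If $C$ is a permutation representation, then $C$ contains $\one$, and so $\ker(C\otimes W)=\ker C\cap\ker W$ for every $W\neq0$. This gives four of the rows. For $\Fsf_1\Lsf_3$, the representation $\delta\otimes\pi$ of $\{\pm1\}\times\PGL_2(\F_7)$ is faithful. So the kernel consists of the elements that fix $r$ and act on $E[7]$ by a scalar $c$ with $c^2=\pm1$, that is, with $c=\pm1$.
\end{proof}

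\begin{exm}
Let $k=\F_q$ with $q\equiv1\pmod7$, and put $Z=\phi(\psi^4-1)qT$. The factor of degree $18$ in the zeta function of $X_{\Fsf_1\Lsf_3,\psi}$ is determined by the order of $\bar\rho(\Frob)$:
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
1&2&3&4&7\\ \hline
(1-Z)^{18}&(1-Z)^6(1+Z)^{12}&(1-Z^3)^6&(1-Z)^6(1+Z^2)^6&\Phi_7(Z)^3
\end{array} \]
For $q=281$ and $\psi=18$, we may take $r=64$. The curve $y^2=x^3+72x^2+214x$ has trace of Frobenius $\pm12$, and $12^2\equiv4q\pmod7$, so $\bar\rho(\Frob)$ is unipotent. This agrees with the factor $\Phi_7(qT)^3$ computed by machine in \cite[\S4.8]{DKSSVW}.
\end{exm}

\subsection{Curves on the Klein--Mukai pencil}

To conclude, we prove Theorem \ref{thm:curves}. Let $X$ be as in the theorem. We keep the notation $\tau$, $\zeta$, $\OO$ of section \ref{sec:KM}, and we identify homology with cohomology. The lattice $\Lambda$ is the kernel of $\Phi_7(\tau)$ on $H^2(X,\Z)$. It forms a local system of algebraic classes over the pencil, with monodromy group $\Gamma$ by Lemmas \ref{lem:image} and \ref{lem:inj}.

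\subsubsection*{Step 1: The lattice}

\begin{lem}\label{lem:NS}
We have $\NS(X)=\Z H\oplus\Lambda$. If $v\in\Lambda$ and $v^2=-4$, then $H+v$ is the class of a smooth intersection of two quadrics.
\end{lem}

\begin{proof}
For $D\in\NS(X)$, the class $\sum_{j=0}^6\tau^jD$ is invariant, so it equals $\frac74(D\cdot H)H$. Since $H^2=4$ and the lattice is even, $H$ is primitive. Hence $4\mid D\cdot H$, and $D-\frac14(D\cdot H)H\in\Lambda$.

The class $H+v$ has square $0$ and degree $4$, so it is effective by Riemann--Roch. There are no curves of smaller degree, so it is the class of an integral curve of arithmetic genus $1$, which moves in an elliptic pencil. A smooth member is a quartic curve of genus $1$ in $\PP^3$, hence an intersection of two quadrics.
\end{proof}

At $\psi=1$ the surface has nodes at the seven points $\tau^j(1:1:1:1)$. Let $e_j=\tau^je_0$ be the corresponding vanishing cycles. They are disjoint spheres, so $e_j-e_{j'}$ lies in $\Lambda$ and has square $-4$ for $j\neq j'$.

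\begin{lem}\label{lem:span}
The monodromy orbits of the classes $e_j-e_{j'}$ generate $\Lambda$.
\end{lem}

\begin{proof}
They generate a $\Gamma$-stable $\OO$-submodule. Let $\pp$ be a maximal ideal of $\OO$, of residue characteristic $p$. The group $\PSL_2(\F_7)$ does not embed in $\SL_2$ of any field, because its Sylow $2$-subgroup is dihedral of order $8$. So if $\Lambda/\pp\Lambda$ were reducible, $\PSL_2(\F_7)$ would act trivially on its composition factors and would be a $p$-group. Thus $\Lambda/\pp\Lambda$ is irreducible, and it suffices to show that $v=e_0-e_1$ is not in $\pp\Lambda$.

The lattice $\OO v$ is $A_6(-2)$, of discriminant $2^6\cdot7$. If $v\in\pp\Lambda$, then $\pp^{-1}v$ is an integral overlattice of index $\#(\OO/\pp)$, so $p=2$. Then $\pp=(\alpha)$ with $\alpha=(-1\pm\sqrt{-7})/2$. Since $\alpha\bar\alpha=2$, the class $\alpha^{-1}v$ has square $-2$. This is impossible for a divisor class orthogonal to the ample class $H$.
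\end{proof}

\subsubsection*{Step 2: From periods to equations}

Let $\Omega_0=\sum_i(-1)^ix_i\,\mathrm dx_0\wedge\dots\wedge\widehat{\mathrm dx_i}\wedge\dots\wedge\mathrm dx_3$. For a primitive class $v$ and a quartic form $P$, put
\[ \lambda_v(P)=\int_v\Res\frac{P\,\Omega_0}{F^2}. \]
The next lemma is an instance of the method of \cite{Dan,MS}.

\begin{lem}\label{lem:kernel}
Let $v\in\Lambda$ with $v^2=-4$. The kernel of the pairing $(Q,Q')\mapsto\lambda_v(QQ')$ on quadrics has a basis $Q_1,\dots,Q_4$ with $F=Q_1Q_2-Q_3Q_4$. For any such basis, the curves $Q_1=Q_3=0$ and $Q_1=Q_4=0$ have classes $H+v$ and $H-v$, in some order.
\end{lem}

\begin{proof}
By Lemma \ref{lem:NS}, we can write $F=Q_1Q_2-Q_3Q_4$ with $Q_1=Q_3=0$ of class $H+v$. As $X$ is smooth, the $Q_i$ have no common zero. So $\C[x_0,\dots,x_3]/(Q_1,\dots,Q_4)$ is Gorenstein, with Hilbert function $1,4,6,4,1$.

Let $P$ be a quartic in the ideal of the $Q_i$. Deforming the $Q_i$, we get a family $F_\varepsilon=F+\varepsilon P+O(\varepsilon^2)$ in which $v$ remains algebraic. Then $\int_v\Res\Omega_0/F_\varepsilon=0$, and differentiating gives $\lambda_v(P)=0$. On the other hand $\lambda_v\neq0$, because the residues of the forms $P\Omega_0/F^2$ for all quartics $P$, together with their complex conjugates, span primitive cohomology. By Gorenstein duality, the kernel of the pairing is the span of the $Q_i$.

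The $Q_i$ define a finite map $\PP^3\to\PP^3$ under which $X$ is the preimage of a smooth quadric. For any basis as in the statement, the two curves are preimages of lines from opposite rulings. So their classes are $H+v$ and $2H-(H+v)$.
\end{proof}

\subsubsection*{Step 3: Computing the periods}

\begin{lem}\label{lem:periods}
There is a constant $c\neq0$ such that $\lambda_{e_j}(x^a)=c\,\zeta^{jw(a)}P_a(\psi)$ for all $j$ and all quartic monomials $x^a$.
\end{lem}

\begin{proof}
The automorphism $\tau$ fixes $\Omega_0$ and $F$, and it multiplies $x^a$ by $\zeta^{w(a)}$. So we may take $j=0$. Let $P(\psi)=\lambda_{e_0}(x^a)$, and let $\Pi$ be the same period for the quartic $\sum_it_im_i-tm$, with the $t_i$ near $1$. The relation $m^4=m_0m_1m_2m_3$ gives $\partial_t^4\Pi=\partial_{t_0}\partial_{t_1}\partial_{t_2}\partial_{t_3}\Pi$. The $c_i$ were chosen so that $x^am=\prod_im_i^{c_i/4}$. Rescaling the coordinates therefore gives
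\[ \Pi=P(\psi)\prod_it_i^{-c_i/4},\qquad 4\psi=t\,(t_0t_1t_2t_3)^{-1/4}. \]
Thus $t\partial_t$ acts as $\eta$ and $t_i\partial_{t_i}$ acts as $-(\eta+c_i)/4$, and $P$ satisfies \eqref{eqn:ode}.

Near the node, in the chart $x_0=1$, we have $F=m(s-\varepsilon)$ with $s=\sum_iu_i-4$ and $\varepsilon=4(\psi-1)$. The function $s$ has a nondegenerate critical point at the node. Up to a constant, $P$ is the derivative in $\varepsilon$ of the integral of $x^am^{-2}\Omega_0/\mathrm ds$ over the vanishing sphere in $s=\varepsilon$. By the Morse lemma, this integral is $\varepsilon^{1/2}$ times a power series in $\varepsilon$. Its constant term is a fixed nonzero multiple of the value of $x^am^{-2}$ at the node, and this value is $1$ for every $a$.
\end{proof}

\subsubsection*{Step 4: Conclude}

\begin{proof}[Proof of Theorem \textup{\ref{thm:curves}}]
Part (a) follows from Lemma \ref{lem:NS}. Write $\xi=\zeta^j$ and $\xi'=\zeta^{j'}$, and let $v$ be the transport of $e_j-e_{j'}$ along the given path. By Lemma \ref{lem:periods}, the matrix \eqref{eqn:matrix} is a nonzero multiple of the matrix of the pairing in Lemma \ref{lem:kernel}. Its entries have finite monodromy and satisfy Fuchsian equations, so they are algebraic. This proves (b), and shows that the curves in (c) have classes $H\pm v$. The group generated by these classes contains
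\[ H=(H+e_0-e_1)+(H+e_1-e_2)-(H+e_0-e_2). \]
It therefore contains $\Lambda$ by Lemma \ref{lem:span}, and it equals $\NS(X)$ by Lemma \ref{lem:NS}.
\end{proof}

\end{document}
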